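\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Tr}[1]{\mathbf{Tr}\left[#1\right]}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ad}{\mathrm{ad}}

\title{Almost-Linear-Time Approximation of Zero-Free Quantum Partition Functions on Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barvinok's interpolation method turns the absence of complex zeros into a deterministic approximation algorithm. For quantum Hamiltonians of bounded degree, Yao, Yin and Zhang showed that this algorithm can be run in polynomial time, with an exponent that grows as the zeros come closer.

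We determine the complexity of this problem on lattices. For a local Hamiltonian on $n$ sites in dimension $D$, we approximate a zero-free partition function to relative error $\epsilon$ in deterministic time
$n\cdot\exp(O(L^{D/(D+1)}\log^2L))$, where $L=\log(n/\epsilon)$. This is $n^{1+o(1)}\epsilon^{-o(1)}$ at every fixed point of the zero-free region, so quantum computers offer no polynomial speedup there. Under the Exponential Time Hypothesis, the exponent $D/(D+1)$ is optimal in every dimension, even at arbitrarily high temperature. We obtain analogous algorithms for sampling, for the free energy density, and, with no assumption on zeros, for quantum dynamics at any fixed time.
\end{abstract}

\section{Introduction}

Let $V$ be a set of $n$ sites, each carrying a $q$-dimensional Hilbert space, and let $H=\sum_{j=1}^mH_j$ be a sum of Hermitian operators that each act on a few sites. The \emph{partition function} of $H$ at inverse temperature $\beta$ is
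\begin{align}\label{eq:pf}
Z_H(\beta)=\Tr{\exp(-\beta H)}.
\end{align}
When all the terms are diagonal, this is the partition function of a classical spin system.

The cost of approximating \eqref{eq:pf} is closely tied to its complex zeros. Barvinok~\cite{Bar16} observed that if a partition function has no zeros in a region joining $0$ to $\beta$, then $O(\log(n/\epsilon))$ Taylor coefficients of its logarithm determine it to relative error $\epsilon$. Patel and Regts~\cite{PR17} computed these coefficients in polynomial time for many graph polynomials on graphs of bounded degree, by enumerating connected subgraphs.

For quantum systems, Harrow, Mehraban and Soleimanifar~\cite{HMS20} obtained a quasi-polynomial algorithm from zero-freeness, and Mann and Helmuth~\cite{MH21} gave a polynomial algorithm at high temperature. Yao, Yin and Zhang~\cite{YYZ22} then proved that zero-freeness alone gives time $(n/\epsilon)^{C}$ for every Hamiltonian of bounded degree. Their exponent $C$ grows with the degree, the local dimension and the proximity of the zeros. Later work has removed the degree from the exponent for several classical models~\cite{YZ26}, and has given randomized algorithms for long-range or stoquastic Hamiltonians at high temperature~\cite{PZC26,SA26,Man26}. Quantum Gibbs samplers have also been applied to estimate $Z_H$ at high temperature, with a polynomial gain over the classical algorithms then available~\cite{RFA26}. All of these bounds are at best polynomial in $1/\epsilon$.

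Better bounds are known in one dimension. Kuwahara, Alhambra and Anshu~\cite{KAA21} approximate the Gibbs state of a chain at fixed temperature in time $n\exp(\widetilde O(\sqrt{\log(n/\epsilon)}))$. Fawzi, Fawzi and Scalet~\cite{FFS23} compute the free energy density of a translation-invariant chain in time $\epsilon^{-o(1)}$. To our knowledge, no such bound was known for general non-commuting Hamiltonians in two or more dimensions, even at high temperature. This leaves a basic question: what does it cost to approximate a zero-free partition function on a lattice, and can a quantum computer lower that cost by a polynomial factor?

\subsection{Our results.}
We give upper and lower bounds that match up to logarithmic factors in the exponent. The upper bound needs only a bound on volume growth.

\begin{definition}[growth]\label{def:growth}
Let $H=\sum_{j\in U}H_j$ with $U=[m]$, where $H_j$ acts trivially outside a given nonempty set $S_j$ of at most $k$ sites. The \emph{dependency graph} $G$ has vertex set $U$, and distinct $i,j$ are adjacent if $S_i\cap S_j\ne\emptyset$. Write $B_r(j)$ for the ball of radius $r$ about $j$ in $G$. For $\kappa,D\ge1$, we say that $G$ and $H$ have \emph{growth $(\kappa,D)$} if $\abs{B_r(j)}\le\kappa r^D$ for all $j\in U$ and $r\ge1$.
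\end{definition}

Every finite-range Hamiltonian on a subset of $\mathbb Z^D$ or on a $D$-dimensional torus, with boundedly many terms at each site, has growth $(\kappa,D)$ for a constant $\kappa$. No translation invariance is required. Our running times are expressed through the function
\[
T_D(x)=\exp\left(x^{D/(D+1)}\ln^2x\right)=\e^{o(x)}.
\]

\begin{theorem}[Theorem~\ref{thm:main}, informal]\label{thm:main-informal}
Fix a domain $\Omega\subseteq\mathbb C$ containing $0$ and $\beta$. If $H$ has bounded terms and growth $(\kappa,D)$, and $Z_H$ has no zeros in $\Omega$, then $Z_H(\beta)$ can be approximated deterministically to relative error $\epsilon$ in time
\[
n\cdot T_D(\ln(n/\epsilon))^{O(1)}=n^{1+o(1)}\epsilon^{-o(1)}.
\]
\end{theorem}

The temperature, the local dimension and the distance to the zeros now affect only the $o(1)$ terms. A quantum algorithm needs $\Omega(n)$ queries to the input (Section~\ref{sec:barrier}). Hence, for constant or inverse-polynomial error, its worst-case advantage is at most a factor $n^{o(1)}$. The formal statement also allows external fields and tensorized measurements.

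The exponent $D/(D+1)$ is intrinsic to the problem. Below, ETH is the Exponential Time Hypothesis.

\begin{theorem}[Theorem~\ref{thm:hard}, informal]\label{thm:hard-informal}
Assume ETH, fix any $\beta>0$, and let $L_0=\ln(1/\epsilon)$. Zero-free partition functions of nearest-neighbor Hamiltonians on $\mathbb Z^D$ cannot be approximated in time $\poly(n)\exp(L_0^{D/(D+1)}/\ln^cL_0)$, for a constant $c$ depending on $D$. On trees of bounded degree they cannot be approximated in time $\poly(n)\exp(L_0/\ln^cL_0)$.
\end{theorem}

For $D=1$ this matches the dependence on $\epsilon$ in~\cite{KAA21}, up to logarithmic factors in the exponent. Classical spin systems on paths and trees are solved in time $\poly(n,L_0)$ by dynamic programming, so in those two cases the hardness is due to non-commutativity. The bound for trees also shows that small separators cannot replace the growth assumption.

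Theorem~\ref{thm:main-informal} rests on an exact algorithm which makes no assumption about zeros.

\begin{theorem}[Theorem~\ref{thm:moment}, informal]
If $H$ has growth $(\kappa,D)$ and acts on $\poly(\ell)$ sites, then $\Tr{H^\ell}$ can be computed exactly in time $T_D(\ell)^{O(1)}$.
\end{theorem}

Enumerating connected clusters, as in~\cite{PR17,YYZ22}, takes time $2^{\Theta(\ell)}$ already on $\mathbb Z^2$. Instead we expand $H^\ell$ into words and fix several ways of cutting $G$ into small pieces, so that each term is cut in few of them. Every word then has few letters in at least one of the cuts. For a fixed cut, such words can be summed one piece at a time, provided we record the positions of the cut letters. Auxiliary variables ensure that each word is counted once. The lower bound shows that position in the word acts as one more spatial dimension.

Several ingredients have earlier sources. Averaging over cuts is Baker's shifting technique~\cite{Bak94}. In one dimension, choosing a cut crossed by few letters of a word is a key step in the area law of Arad, Kitaev, Landau and Vazirani~\cite{AKLV13}; see also~\cite{KAA21}. Small cuts have been used to sum over exponentially many classical patterns in the finite lattice method~\cite{dNE77} and in parameterized counting~\cite{Ned20}. We construct our cuts by ball growing~\cite{Awe85} and multiplicative weights~\cite{AHK12}. The lower bound combines polynomial interpolation~\cite{Val79}, the encoding of a machine in local transition rules (as in~\cite{AGIK09}), and the simulation of random access on a multidimensional tape~\cite{PaR81}.

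Applications appear in Section~\ref{sec:applications}. They include an almost-linear-time sampler for measured Gibbs states, and an $\epsilon^{-o(1)}$ algorithm for the free energy density in every dimension. We also compute local observables after any fixed evolution time in time $\epsilon^{-o(1)}$, improving on lattices the polynomial bound of Wild and Alhambra~\cite{WA23}.

\section{Preliminaries}

\subsection{Local Hamiltonians}
The parameters $q,k,\kappa,D$ and $h>0$ are fixed constants. A \emph{system} is a triple $(H,F,\Op)$ consisting of:
\begin{itemize}
\item a Hamiltonian $H$ as in Definition~\ref{def:growth}, with growth $(\kappa,D)$ and $\norm{H_j}\le h$;
\item an \emph{external field} $F=\sum_{v\in V}F_v$, where $F_v$ is Hermitian, acts on $v$, and has $\norm{F_v}\le h$;
\item a \emph{tensorized measurement} $\Op=\bigotimes_{v\in V}\Op_v$, where each $\Op_v$ is nonzero and positive semidefinite.
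\end{itemize}
Its partition function and normalized partition function are
\[
Z(z)=\Tr{\exp(-F-zH)\,\Op},\qquad f(z)=Z(z)/Z(0).
\]
The terms acting on one site form a clique in $G$. So there are at most $\kappa$ of them, and $m\le\kappa n$. We have $Z(0)=\prod_v\Tr{\e^{-F_v}\Op_v}\ge\e^{-hn}\Tr{\Op}$, and $\abs{\Tr{X\Op}}\le\norm X\Tr{\Op}$ for every operator $X$. Therefore
\begin{align}\label{eq:upper}
\abs{f(z)}\le\exp\big(hn(2+\kappa\abs z)\big).
\end{align}

For $S\subseteq U$, define $f_S$ as $f$ with $H$ replaced by $H_S=\sum_{j\in S}H_j$. Sites outside $\bigcup_{j\in S}S_j$ cancel from $f_S$. The Hamiltonian $H_S$ again has growth $(\kappa,D)$. We write $\log f_S$ for the Taylor series of the logarithm that vanishes at $0$.

Matrix entries are given in $\mathbb Q(\ii)$ with at most $b$ bits, and running times count bit operations on a random-access machine. An \emph{$\epsilon$-approximation} of $Z(\beta)\neq0$ is a number within $\epsilon$ of some logarithm of $Z(\beta)$. We assume $\epsilon\le1/10$, so its exponential has relative error at most $2\epsilon$.

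\subsection{Locality of Taylor coefficients}
Write $g\equiv_\ell g'$ if two power series agree up to and including order $\ell$. The next lemma is the usual consequence of multiplicativity; compare~\cite[Lemma 4.1]{YYZ22}.

\begin{lemma}\label{lm:local}
Let $\ell\ge1$.
\begin{enumerate}
\item With $B_j=B_\ell(j)\cap[j]$, we have
$\log f\equiv_\ell\sum_{j=1}^m\big(\log f_{B_j}-\log f_{B_j\setminus\{j\}}\big)$.
\item Suppose that $f'$ is obtained from $f$ by changing $\Op_v$ at one site $v\in S_j$. With $B=B_\ell(j)$, we have
$\log f'-\log f\equiv_\ell\log f'_B-\log f_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $zH$ by $\sum_jz_jH_j$. The \emph{support} of a monomial in the $z_j$ is the set of indices that occur in it. A monomial with support $S$ has the same coefficient in $\log f$ and in $\log f_{S'}$, for every $S'\supseteq S$.

If $S$ is the union of two disjoint nonempty sets $S',S''$ with no edges between them, then $H_{S'}$ and $H_{S''}$ act on disjoint sets of sites. Since $F$ is a sum of single-site terms and $\Op$ is a product, $f_S=f_{S'}f_{S''}$. Hence every monomial in $\log f$ has connected support.

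A connected support of size at most $\ell$ with largest element $j$ lies in $B_j$. Grouping monomials by this largest element gives (1). In (2), a coefficient can change only if its support contains a term acting on $v$. That term lies in $B_1(j)$, so the support lies in $B_\ell(j)$.
\end{proof}

\subsection{Approximation of non-vanishing functions}\label{sec:interpolation}
A \emph{domain} is a connected open subset of $\mathbb C$. Fix a domain $\Omega$ containing $0$ and a point $\beta\in\Omega\cap\mathbb Q(\ii)$.

\begin{lemma}\label{lm:region}
There are $\rho>1$ and a polynomial $\varphi$ with coefficients in $\mathbb Q(\ii)$ such that $\varphi(0)=0$, $\varphi(1)=\beta$, and $\mathcal K=\{\varphi(w):\abs w\le\rho\}$ is contained in $\Omega$.
\end{lemma}

The proof is in Appendix~\ref{sec:region}. For a power series $g(z)=\sum_pg_pz^p$, let $\Phi_\ell(g)$ be the sum of the coefficients of $w^1,\dots,w^\ell$ in $g(\varphi(w))$. Since $\varphi(0)=0$,
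\begin{align}\label{eq:Phi}
\Phi_\ell(g)=\sum_{p=1}^\ell\omega_{\ell,p}\,g_p,\qquad\abs{\omega_{\ell,p}}\le C^\ell,
\end{align}
where $C$ depends only on $\varphi$, and the weights $\omega_{\ell,p}$ can be computed in time $\poly(\ell)$. Barvinok's method takes the following form.

\begin{lemma}\label{lm:truncate}
Let $M>0$.
\begin{enumerate}
\item If $f$ is entire, has no zeros in $\Omega$, and satisfies $f(0)=1$ and $\abs f\le\e^M$ on $\mathcal K$, then $\Phi_\ell(\log f)$ is within $2M\rho^{-\ell}/(\rho-1)$ of a logarithm of $f(\beta)$.
\item If $g$ is entire and $\abs g\le M$ on $\mathcal K$, then $g(0)+\Phi_\ell(g)$ is within $M\rho^{-\ell}/(\rho-1)$ of $g(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $f\circ\varphi$ has a holomorphic logarithm on $\abs w\le\rho$ which vanishes at $0$ and has real part at most $M$. By Carath\'eodory's inequality, its $p$-th Taylor coefficient has modulus at most $2M\rho^{-p}$. Sum this bound over $p>\ell$. For (2), apply Cauchy's estimate to $g\circ\varphi$ in the same way.
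\end{proof}

\section{Approximation of Zero-Free Partition Functions}

The following theorem is the main technical result. The extra operator $A$ is needed only for dynamics.

\begin{theorem}[efficient moment computing]\label{thm:moment}
Fix $c\ge1$. There is a deterministic algorithm whose input is an integer $\ell\ge3$, a system with $n,m\le\ell^c$, an operator $A$ on at most $k$ sites, and integers $0\le r,r'\le\ell^c$. It computes exactly the coefficients of $z^0,\dots,z^\ell$ in
\begin{align}\label{eq:moment}
\Tr{(F+zH)^r\,A\,(F+zH)^{r'}\,\Op}
\end{align}
in time $T_D(\ell)^{O(1)}\poly(b)$.
\end{theorem}

We prove it in Section~\ref{sec:moment}. First we pass from moments to the coefficients of a logarithm.

\begin{lemma}\label{lm:coeff}
Given $\ell\ge3$ and $S\subseteq U$ with $\abs S\le\kappa\ell^D$, the first $\ell$ coefficients of $\log f_S$ can be computed to additive error $2^{-\ell^2}$ in time $T_D(\ell)^{O(1)}\poly(b)$.
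\end{lemma}

\begin{proof}
Discard the sites on which no term of $S$ acts. Let $Z$ be the partition function of the remaining system with Hamiltonian $H_S$, and rescale so that $\Tr{\Op}=1$. Put $J=1+h(k+1)\abs S$, so that $\norm F+\norm{H_S}\le J=\poly(\ell)$. For an integer $K$, let
\[
E(z)=\sum_{r=0}^K\frac{(-1)^r}{r!}\Tr{(F+zH_S)^r\Op}.
\]
For $\abs z\le1$ we have
\[
Z(0)\ge\e^{-J},\qquad\abs{Z(z)-Z(0)}\le\abs z\e^{2J},\qquad\abs{Z(z)-E(z)}\le\sum_{r>K}\frac{J^r}{r!}\le2^{-K}\e^{2J}.
\]
Suppose that $2^{-K}\e^{3J}\le1/4$. On the disc $\abs z\le\e^{-3J}/4$, both $Z(z)/Z(0)$ and $E(z)/Z(0)$ are within $1/2$ of $1$. Their principal logarithms therefore differ by at most $2^{1-K}\e^{3J}$. By Cauchy's estimate, the coefficients of order $1,\dots,\ell$ of $\log f_S$ and $\log(E/E(0))$ differ by at most $2^{1-K}\e^{3J}(4\e^{3J})^\ell$. A choice $K=O(J\ell+\ell^2)$ makes this at most $2^{-\ell^2-1}$.

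Theorem~\ref{thm:moment}, with $A=I$ and $r'=0$, gives $E$ modulo $z^{\ell+1}$ exactly. The identity $E'=(\log E)'E$ then gives the first $\ell$ coefficients of $\log(E/E(0))$ in polynomial time. Round them to dyadic numbers with error at most $2^{-\ell^2-1}$.
\end{proof}

\begin{theorem}[almost-linear-time approximation]\label{thm:main}
Fix a domain $\Omega\ni0$ and $\beta\in\Omega\cap\mathbb Q(\ii)$. There is a deterministic algorithm which, given $\epsilon$ and a system whose partition function $Z$ has no zeros in $\Omega$, outputs an $\epsilon$-approximation of $Z(\beta)$ in time
\[
n\cdot T_D(\ln(n/\epsilon))^{O(1)}\cdot\poly(b).
\]
\end{theorem}

\begin{proof}
Let $\ell=\lceil C_1\ln(n/\epsilon)\rceil$ for a sufficiently large constant $C_1$. By \eqref{eq:upper}, Lemma~\ref{lm:truncate}(1) applies with $M=O(n)$. Thus $\Phi_\ell(\log f)$ is within $\epsilon/3$ of a logarithm of $f(\beta)$. By Lemma~\ref{lm:local}(1),
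\begin{align}\label{eq:sum}
\Phi_\ell(\log f)=\sum_{j=1}^m\Phi_\ell\big(\log f_{B_j}-\log f_{B_j\setminus\{j\}}\big).
\end{align}
Find each $B_j$ by breadth-first search. It has at most $\kappa\ell^D$ elements, so Lemma~\ref{lm:coeff} applies to both series in each summand. By \eqref{eq:Phi}, the total error in \eqref{eq:sum} is at most $2m\ell C^\ell2^{-\ell^2}\le\epsilon/3$. Finally add $\ln Z(0)=\sum_v\ln\Tr{\e^{-F_v}\Op_v}$, computing each term to error $\epsilon/(3n)$.

There are $O(n)$ local computations, each costing $T_D(\ell)^{O(1)}\poly(b)$, and $T_D(\ell)=T_D(\ln(n/\epsilon))^{O(1)}$.
\end{proof}

Zero-freeness is assumed only for the given system, and not for its subsystems. Taking $F=0$ and $\Op=I$ gives Theorem~\ref{thm:main-informal}. The field $F$ is not scaled by $z$, so the theorem also covers the function $\Tr{\exp(H'-\beta H)}$ of~\cite[Section 3.4]{YYZ22} when $H$ has polynomial growth and $H'$ is a sum of bounded single-site terms.

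\subsection{A barrier to faster algorithms}\label{sec:barrier}
The factor $n$ is necessary even for quantum algorithms. Let $\beta>0$, let $\Omega$ be bounded, and take $H=h'\sum_vx_v\lvert1\rangle\langle1\rvert_v$ with $x\in\{0,1\}^n$ and a small constant $h'>0$. Then $Z_H$ has no zeros in $\Omega$. For a small constant $\epsilon$, an $\epsilon$-approximation of $Z_H(\beta)$ determines $\sum_vx_v$. Computing even the parity of this sum takes $\Omega(n)$ quantum queries~\cite{BBCMW01}.

The dependence on $\epsilon$ is also nearly optimal. By the sparsification lemma~\cite{IPZ01}, ETH is equivalent to the statement that satisfiability of 3-CNF formulas with at most $N$ variables and at most $N$ clauses cannot be decided in time $2^{o(N)}$.

\begin{theorem}[lower bound]\label{thm:hard}
For every integer $D\ge1$ there are constants $q$ and $c$ with the following property. Fix $h>0$, a rational $\beta>0$, and a bounded domain $\Omega$ containing $0$ and $\beta$. Consider nearest-neighbor Hamiltonians $H$ on a graph $\Gamma$, with local dimension $q$ and $\norm{H_j}\le h$, such that $Z_H$ has no zeros in $\Omega$. Put $L_0=\ln(1/\epsilon)$. Under ETH, no deterministic algorithm computes an $\epsilon$-approximation of $Z_H(\beta)$
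\begin{enumerate}
\item in time $\poly(n,b)\exp\big(L_0^{D/(D+1)}/\ln^cL_0\big)$ when $\Gamma$ is a cube in $\mathbb Z^D$, or
\item in time $\poly(n,b)\exp\big(L_0/\ln^cL_0\big)$ when $\Gamma$ is a tree of maximum degree $4$.
\end{enumerate}
The same bounds hold for bounded-error randomized or quantum algorithms, assuming ETH for algorithms of that kind.
\end{theorem}

The proof is in Section~\ref{sec:hard}. The theorem concerns the dependence on $\epsilon$, and its hard instances have $n\le L_0$. We do not know whether the factor $n^{o(1)}$ in Theorem~\ref{thm:main} is needed when $\epsilon$ is constant.

\section{Efficient Moment Computing}\label{sec:moment}

This section proves Theorem~\ref{thm:moment}. We first construct a family of cuts in which every term is rarely cut.

\begin{lemma}\label{lm:cuts}
Let $G$ have $m$ vertices and growth $(\kappa,D)$, and let $\gamma\ge1$ be an integer. Put $\lambda=\lceil\log_2(m+1)\rceil$ and $g=\gamma\lambda$. In time $\poly(m,\gamma)$ one can find sets $C_1,\dots,C_g\subseteq U$ such that:
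\begin{enumerate}
\item every vertex belongs to at most $3\lambda$ of the sets;
\item every connected component of every $G-C_i$ has at most $\kappa(3g)^D$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Give every vertex weight $1$. We build the sets in $g$ rounds. After round $i$ we double the weight of each vertex of $C_i$.

At the start of round $i$, let $C_i$ be empty and let $G'=G$. While $G'$ is nonempty, pick a vertex $v$ of $G'$. Find the least $r\ge0$ such that, in $G'$, the sphere of radius $r+1$ about $v$ has at most $1/\gamma$ times the weight of the ball of radius $r$. Such an $r$ exists because the sphere is eventually empty. Add the sphere to $C_i$, and delete the ball and the sphere from $G'$. The deleted balls are the components of $G-C_i$. They are disjoint, so $C_i$ carries at most a $1/\gamma$ fraction of the total weight.

The total weight thus grows by a factor of at most $1+1/\gamma$ per round. It never exceeds
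\[
m(1+1/\gamma)^{\gamma\lambda}\le(2\e)^\lambda<8^\lambda.
\]
A vertex lying in $a$ of the sets has final weight $2^a$, which proves (1). By the minimality of $r$, a deleted ball of radius $r$ has weight at least $(1+1/\gamma)^r\ge2^{r/\gamma}$. Hence $r<3\gamma\lambda=3g$. The ball lies in a ball of radius $3g$ of $G$, which proves (2).
\end{proof}

The next identity separates the pieces of a cut without commuting any two operators on the same piece.

\begin{lemma}\label{lm:product}
Partition $V$ into blocks $\alpha$. Let $K=\sum_\alpha K_\alpha$, $X_a=\bigotimes_\alpha X_{a,\alpha}$ for $a\in[t]$, and $\Op=\bigotimes_\alpha\Op_\alpha$, where operators with subscript $\alpha$ act on block $\alpha$. Their entries may lie in any commutative $\mathbb Q$-algebra. Then $\Tr{K^{p_0}X_1K^{p_1}\cdots X_tK^{p_t}\Op}$ equals $p_0!\cdots p_t!$ times the coefficient of $u_0^{p_0}\cdots u_t^{p_t}$ in
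\begin{align}\label{eq:product}
\prod_\alpha\mathbf{Tr}_\alpha\left[\e^{u_0K_\alpha}X_{1,\alpha}\,\e^{u_1K_\alpha}\cdots X_{t,\alpha}\,\e^{u_tK_\alpha}\Op_\alpha\right].
\end{align}
\end{lemma}

\begin{proof}
As formal power series, $\e^{uK}=\bigotimes_\alpha\e^{uK_\alpha}$. So \eqref{eq:product} equals $\Tr{\e^{u_0K}X_1\e^{u_1K}\cdots X_t\e^{u_tK}\Op}$. Now expand the exponentials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Apply Lemma~\ref{lm:cuts} with $\gamma=\lceil\ell^{1/(D+1)}/\ln\ell\rceil$. Let $s=\lfloor3\ell/\gamma\rfloor$ and $\nu=k\kappa(3g)^D$. Since $\lambda=O(\log\ell)$,
\begin{align}\label{eq:params}
g=O\big(\ell^{1/(D+1)}\big),\qquad s=O\big(\ell^{D/(D+1)}\log\ell\big),\qquad\nu=O\big(\ell^{D/(D+1)}\big).
\end{align}

\medskip\noindent\emph{Step 1: reduction to one cut.}
Expand \eqref{eq:moment} as a sum over words $w\in(U\cup\{0\})^{r+r'}$. The letter $j\in U$ stands for $H_j$, and the letter $0$ stands for $F$. Let $\mathrm{val}(w)$ be the trace of the corresponding product, with $A$ inserted after the first $r$ letters and $\Op$ at the end. Let $\abs w$ be the number of letters from $U$, and let $a_i(w)$ be the number of letters from $C_i$, both counted with multiplicity. Define
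\[
P(z,y_1,\dots,y_g)=\sum_{w:\,\abs w\le\ell}\mathrm{val}(w)\,z^{\abs w}\prod_{i=1}^gy_i^{a_i(w)}.
\]
The polynomial we want is $P(z,1,\dots,1)$. Let $P_i$ be the same sum restricted to words with $a_i(w)\le s$. Equivalently, $P_i$ consists of the monomials of $P$ whose degree in $y_i$ is at most $s$.

By Lemma~\ref{lm:cuts}(1), every word in the sum satisfies $\sum_ia_i(w)\le3\lambda\ell$. Hence some $a_i(w)$ is at most $3\lambda\ell/g=3\ell/\gamma$, and so at most $s$. Every monomial of $P$ therefore appears in some $P_i$, with the same coefficient. We recover $P$ by reading each coefficient from the first $P_i$ whose degree condition it meets. There are at most $(\ell+1)^{g+1}$ monomials to examine. It remains to compute $P_i$ for a fixed $i$.

\medskip\noindent\emph{Step 2: enumeration of the cut letters.}
For $j\in U$, let $y^{(j)}$ be the product of the variables $y_{i'}$ with $j\in C_{i'}$. Put
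\[
K=F+z\sum_{j\notin C_i}y^{(j)}H_j.
\]
Group the words by their letters from $C_i$ and the positions of those letters. As there are at most $s$ such letters, the number of groups is at most $(1+m(r+r'))^s=\ell^{O(s)}$.

Consider a group with cut letters $j_1,\dots,j_{t-1}$. Let $X_1,\dots,X_t$ be the operators $H_{j_1},\dots,H_{j_{t-1}}$ together with $A$, in their order of appearance. Let $p_0,\dots,p_t$ be the numbers of other letters before, between and after them. Summing over those other letters, the group contributes
\begin{align}\label{eq:group}
z^{t-1}y^{(j_1)}\cdots y^{(j_{t-1})}\,\Tr{K^{p_0}X_1K^{p_1}\cdots X_tK^{p_t}\Op}\pmod{z^{\ell+1}}.
\end{align}
Each $X_a$ acts on at most $k$ sites, so it is a linear combination of at most $q^{2k}$ products of single-site matrix units. Expanding all the $X_a$ multiplies the number of cases by at most $q^{2k(s+1)}$. We may now assume that each $X_a$ is a product over sites.

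\medskip\noindent\emph{Step 3: evaluation block by block.}
For each component of $G-C_i$, form a block from the sites on which its terms act. These blocks are disjoint, because terms in different components have disjoint supports. Make each remaining site a block by itself. By Lemma~\ref{lm:cuts}(2), every block has at most $\nu$ sites. Every summand of $K$, including each $F_v$, acts within one block. Hence Lemma~\ref{lm:product} applies to \eqref{eq:group}.

Evaluate \eqref{eq:product} by matrix multiplication over the ring
\[
\mathbb Q(\ii)[z,y_1,\dots,y_g,u_0,\dots,u_t]\,\big/\,\big(z^{\ell+1},\,y_1^{\ell+1},\dots,y_g^{\ell+1},\,u_0^{p_0+1},\dots,u_t^{p_t+1}\big).
\]
This quotient keeps all the coefficients we need, since the degree in each $y_{i'}$ never exceeds the degree in $z$. The ring has dimension $\ell^{O(g+s)}$ over $\mathbb Q(\ii)$. Each exponential is a sum of at most $\ell^c+1$ terms. The matrices have dimension at most $q^\nu$, and there are at most $n\le\ell^c$ blocks. One case thus costs $\ell^{O(g+s)}q^{O(\nu)}$ arithmetic operations.

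\medskip\noindent\emph{Running time.}
Summing over cuts and cases, the number of operations is $\exp(O((g+s)\log\ell+\nu))$. By \eqref{eq:params} and $D\ge1$, this is $T_D(\ell)^{O(1)}$. Every number that arises is a sum of $\exp(\poly(\ell))$ products, each of $\poly(\ell)$ input entries, factorials and inverse factorials of size $\poly(\ell,b)$ bits. There are only $\poly(\ell)$ distinct factors, so over a common denominator all numbers have $\poly(\ell,b)$ bits.
\end{proof}

\section{Hardness at High Precision}\label{sec:hard}

This section proves Theorem~\ref{thm:hard}. We encode a formula in a trace of local operators, and then recover that trace from partition functions. Throughout, the formula has at most $N$ variables and at most $N$ clauses, and $N$ is large. We treat the cube and the tree together, with
\[
\delta_N=N^{1/D}\ \text{ for the cube},\qquad\delta_N=\log N\ \text{ for the tree}.
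\]

\begin{lemma}\label{lm:machine}
There is a constant $q$, depending only on $D$, with the following property. From a 3-CNF formula one can construct in polynomial time a graph $\Gamma$ of the required type on $n\le N\log^{O(1)}N$ sites, an integer $\tau\le N\delta_N\log^{O(1)}N$, and operators $Q,R,\mathcal N$ on $(\mathbb C^q)^{\otimes n}$ such that:
\begin{enumerate}
\item each operator is a sum of $O(n)$ operators with entries in $\{0,1\}$, each acting on one site or on two adjacent sites;
\item $\mathcal N$ is diagonal, has eigenvalues in $\{0,\dots,n\}$, and commutes with $Q$ and $R$;
\item the formula is satisfiable if and only if $\Tr{\Pi_1Q^pR}>0$ for some $p\le\tau$, where $\Pi_\mu$ projects onto the eigenspace $\mathcal N=\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a nondeterministic Turing machine with one head whose tape is $\Gamma$.

\medskip\noindent\emph{The tape.}
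The tape consists of between $N$ and $O(N)$ \emph{cells}, each containing a path of $\Theta(\log N)$ sites. For the cube, the cells are $\lceil N^{1/D}\rceil^D$ subcubes of side $\Theta(\log N)$, addressed by their coordinates. For the tree, they are paths attached to the nodes of a complete binary tree, addressed by their routes from the root. In both cases one can travel between any two cells in $O(\delta_N)$ moves between adjacent cells, and each move is determined by comparing addresses.

Cell $i$ stores its own address and that of cell $i+1$. It also stores the addresses and signs of the variables in clause $i$, and has room for the value of variable $i$. Marker symbols indicate the ends of the paths and the boundaries of cells. Further tracks hold a constant number of registers of $O(\log N)$ bits. The machine carries these along by copying them, symbol by symbol, whenever it moves to an adjacent cell. Copying registers and comparing addresses take $\log^{O(1)}N$ steps, with a fixed alphabet and a fixed set of states.

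\medskip\noindent\emph{The computation.}
The machine visits the cells in order and guesses the value of each variable. For each clause it then loads the three addresses, visits the three variables, and halts if the clause is false. If all clauses are true, it returns to a fixed site $o$ and halts there in a state $\mathsf{acc}$. Every run takes at most $N\delta_N\log^{O(1)}N$ steps.

We precede the run by a \emph{sweep}. It starts at $o$ in a state $\mathsf{init}$, follows a depth-first traversal of a fixed spanning tree of $\Gamma$, and ends at $o$ by starting the machine. At each site it writes the prescribed initial symbol, whatever was there before. The sweep takes $O(n)$ steps. It needs only constantly many extra states, which record the direction of arrival, because we let its rules depend on the site. Let $\tau$ bound the length of the sweep plus the length of any run.

\medskip\noindent\emph{The operators.}
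A basis state of a site is a tape symbol together with either a head state or the mark ``no head''. Let $\mathcal N$ count the heads. Let $Q$ be the sum of the matrix units of all transitions of the sweep and the machine, where a head may move only onto a site with no head. Let $R$ change a head at $o$ from $\mathsf{acc}$ to $\mathsf{init}$, and annihilate all other basis states. Then (1) and (2) hold.

The trace in (3) is $\sum_\sigma\langle\sigma\rvert Q^pR\lvert\sigma\rangle$, summed over configurations $\sigma$ with one head. Only those with the head at $o$ in state $\mathsf{acc}$ contribute. Starting from $R\lvert\sigma\rangle$, the sweep overwrites the tape, so the subsequent runs do not depend on $\sigma$. The summand counts accepting runs of total length $p$ that end in $\sigma$. The trace therefore counts all accepting runs of total length $p$, which proves (3).
\end{proof}

The operators $Q$ and $R$ are not Hermitian, but we can reach them by interpolation. Put $\ell=\tau+n+1$. For $a\in\{0,\dots,\ell\}^5$, define the nearest-neighbor Hamiltonian
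\[
H_a=a_1(Q+Q^\dagger)+a_2\,\ii(Q-Q^\dagger)+a_3(R+R^\dagger)+a_4\,\ii(R-R^\dagger)+a_5\mathcal N.
\]
It has $\norm{H_a}=O(n\ell)\le\ell^3$. Its entries are Gaussian integers and it is Hermitian, so each $\Tr{H_a^j}$ is an integer.

\begin{lemma}\label{lm:decode}
Given $\Tr{H_a^j}$ for all $a\in\{0,\dots,\ell\}^5$ and all $j\le\ell$, satisfiability can be decided in polynomial time.
\end{lemma}

\begin{proof}
The trace $\Tr{H_a^j}$ is a polynomial of degree at most $j\le\ell$ in $a$, so the given values determine it. Substitute $a=(1/2,-\ii/2,y/2,-\ii y/2,x)$ to obtain $\Tr{(Q+yR+x\mathcal N)^j}$.

Take $j=e+p+1$ with $0\le e\le n$ and $0\le p\le\tau$. Since $\mathcal N$ commutes with $Q$ and $R$, cyclicity of the trace shows that the coefficient of $yx^e$ is
\[
\binom je(p+1)\sum_{\mu=0}^n\mu^e\,\Tr{\Pi_\mu Q^pR},
\]
with $0^0=1$. For fixed $p$, the values $e=0,\dots,n$ give an invertible Vandermonde system. Solve it for $\Tr{\Pi_1Q^pR}$ and apply Lemma~\ref{lm:machine}(3).
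\end{proof}

\begin{lemma}\label{lm:extract}
Let $\eta=\ell^{-10}$ and $\epsilon=\ell^{-12\ell}$. The integers $\Tr{H_a^j}$, $j\le\ell$, can be computed in polynomial time from $\epsilon$-approximations of $\Tr{\exp(-t\eta H_a)}$ for $t=0,1,\dots,2\ell$.
\end{lemma}

\begin{proof}
Put $K=2\ell$ and
\[
P(t)=\sum_{j=0}^K\frac{(-\eta)^j}{j!}\Tr{H_a^j}\,t^j.
\]
For $0\le t\le K$ we have $\norm{t\eta H_a}\le2\ell^{-6}$. Hence $\Tr{\exp(-t\eta H_a)}$ is at most $2q^n$, and it differs from $P(t)$ by at most $2q^n(2\ell^{-6})^{K+1}$. Since $n\le\ell$, exponentiating the given approximations yields $P(0),\dots,P(K)$ with error at most $C^\ell\ell^{-12\ell}$, for a constant $C$.

The Lagrange polynomial $\prod_{t'\ne t}(x-t')/(t-t')$ on the nodes $0,\dots,K$ has coefficients of total modulus at most $(K+1)!/(t!(K-t)!)=(K+1)\binom Kt$. Interpolation therefore magnifies the error in each coefficient by at most $(K+1)2^K$. For $j\le\ell$, we obtain $\Tr{H_a^j}$ with error at most
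\[
(K+1)2^K\cdot C^\ell\ell^{-12\ell}\cdot\ell!\,\eta^{-\ell}\le(2\ell+1)(4C/\ell)^\ell<\tfrac12.
\]
Rounding gives the exact value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The trace in Lemma~\ref{lm:extract} is $Z_H(\beta)$ for $H=(t\eta/\beta)H_a$. This Hamiltonian has entries of $O(\log N)$ bits, and for large $N$ its terms have norm at most $h$. As $\Omega$ is bounded, we also have $\norm{zH}\le1/2$ on $\Omega$. Thus $\abs{q^{-n}Z_H(z)-1}\le\e^{1/2}-1<1$, and $Z_H$ has no zeros in $\Omega$. So every such $H$ is a valid instance.

By Lemmas~\ref{lm:decode} and~\ref{lm:extract}, satisfiability reduces to $\poly(N)$ instances with
\[
L_0=12\ell\ln\ell\le N\delta_N\log^{O(1)}N.
\]
For the cube this gives $L_0^{D/(D+1)}\le N\log^{c'}N$, and for the tree it gives $L_0\le N\log^{c'}N$, where $c'$ depends only on $D$. Also $L_0\ge n\ge N$. With $c=c'+1$, either running time in the theorem would decide satisfiability in time $2^{o(N)}$, contradicting ETH.

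The reduction is deterministic. For a randomized or quantum algorithm, repeat each call $O(\log N)$ times and take the median of the real parts.
\end{proof}

\section{Applications}\label{sec:applications}

In this section $F=0$. By~\cite[Lemma 5.2]{YYZ22}, which extends a result of~\cite{HMS20}, there is a constant $\beta_0=\beta_0(k,\kappa,h)>0$ such that $\Tr{\exp(-zH)\Op}\ne0$ whenever $\abs z<\beta_0$ and $\Op$ is a tensorized measurement. The zero-freeness hypotheses of Theorem~\ref{thm:main} and of the next two results therefore hold for every system with $F=0$ when $\abs\beta<\beta_0$. Any larger zero-free region extends them with the same form of running time.

\subsection{Sampling from the measured Gibbs state}
For real $\beta>0$, let $\mu_{H,\beta}(\sigma)=\langle\sigma\rvert\e^{-\beta H}\lvert\sigma\rangle/Z_H(\beta)$ for $\sigma\in[q]^V$. We speed up the sequential sampler of~\cite[Theorem 5.3]{YYZ22}.

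\begin{theorem}
Fix a rational $\beta>0$ and a domain $\Omega$ containing $0$ and $\beta$. Suppose that $\Tr{\exp(-zH)\Op}$ has no zeros in $\Omega$ whenever each $\Op_v$ is the identity or a projector $\lvert a\rangle\langle a\rvert$ with $a\in[q]$. Then one can sample from a distribution within total variation distance $\epsilon$ of $\mu_{H,\beta}$ in time $n\cdot T_D(\ln(n/\epsilon))^{O(1)}\poly(b)$.
\end{theorem}

\begin{proof}
Sample the sites in order. When we reach $v$, let $\Op$ project the earlier sites onto their sampled values and act as the identity elsewhere. Let $f$ be the corresponding normalized partition function. Let $f^a$ be obtained by replacing $\Op_v$ with $\lvert a\rangle\langle a\rvert$. The conditional probability of $a$ is $f^a(\beta)/(qf(\beta))$.

If no term acts on $v$, this probability is $1/q$. Otherwise choose $j$ with $v\in S_j$, and let $B=B_\ell(j)$. By Lemmas~\ref{lm:truncate}(1) and~\ref{lm:local}(2),
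\[
\ln\frac{f^a(\beta)}{f(\beta)}=\operatorname{Re}\Phi_\ell\big(\log f^a_B-\log f_B\big)+O(n\rho^{-\ell}).
\]
With $\ell=O(\log(n/\epsilon))$, Lemma~\ref{lm:coeff} gives each conditional probability within a factor $\e^{\pm\epsilon/(4n)}$. After normalization, the conditional distribution has total variation error at most $\epsilon/(2n)$. Sampling from it with $O(\log(n/\epsilon))$ random bits adds at most $\epsilon/(2n)$. Coupling the $n$ steps gives total error at most $\epsilon$.
\end{proof}

\subsection{The free energy density}
Fix a Hermitian operator on finitely many sites of $\mathbb Z^D$, with entries in $\mathbb Q(\ii)$. Let $H_N$ be the sum of its translates that are supported in $[N]^D$.

\begin{corollary}
Fix a rational $\beta>0$ and a domain $\Omega$ containing $0$ and $\beta$. If no $Z_{H_N}$ vanishes in $\Omega$, then $\lim_{N\to\infty}N^{-D}\ln Z_{H_N}(\beta)$ can be computed to additive error $\epsilon$ in time $T_D(\ln(1/\epsilon))^{O(1)}=\epsilon^{-o(1)}$.
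\end{corollary}

\begin{proof}
Order the terms lexicographically and fix $\ell$. By translation invariance, all but $O(\ell N^{D-1})$ of the summands in \eqref{eq:sum} equal one number $\theta_\ell$. The remaining summands are bounded independently of $N$. Lemma~\ref{lm:truncate}(1) gives
\[
\limsup_{N\to\infty}\abs{N^{-D}\ln Z_{H_N}(\beta)-\ln q-\operatorname{Re}\theta_\ell}=O(\rho^{-\ell}).
\]
Since $\ell$ is arbitrary, the limit exists. Take $\ell=O(\log(1/\epsilon))$ and compute $\theta_\ell$ by two applications of Lemma~\ref{lm:coeff}.
\end{proof}

\subsection{Dynamics at any fixed time}
Here no assumption on zeros is needed. We use the analytic continuation of Wild and Alhambra~\cite{WA23}, with Theorem~\ref{thm:moment} in place of cluster enumeration. We assume that the terms acting on a given site can be looked up directly.

\begin{theorem}
Fix a rational $t$. Let $H$ have growth $(\kappa,D)$ and $\norm{H_j}\le h$. Let $\Op$ be a product density matrix, and let $A$ act on at most $k$ sites with $\norm A\le1$. Then $\Tr{\e^{\ii tH}A\e^{-\ii tH}\Op}$ can be computed deterministically to additive error $\epsilon$ in time $T_D(\ln(1/\epsilon))^{O(1)}\poly(b,\log n)$.
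\end{theorem}

\begin{proof}
Let $g(z)=\Tr{\e^{\ii zH}A\e^{-\ii zH}\Op}$ and $\ad_H(X)=[H,X]$. A nonzero nested commutator of $A$ with $p-1$ terms acts on at most $pk$ sites, and so meets at most $pk\kappa$ terms. Hence $\norm{\ad_H^p(A)}\le p!\,(2k\kappa h)^p$. Real-time evolution preserves the norm, so $\abs g\le2$ on the strip $\Omega=\{\abs{\operatorname{Im}z}<1/(4k\kappa h)\}$.

By Lemma~\ref{lm:truncate}(2) with $\beta=t$, it suffices to know the coefficients of $g$ up to order $\ell=O(\log(1/\epsilon))$. For $p\le\ell$, the nested commutator $\ad_H^p(A)$ involves only terms within distance $\ell$ of a term that meets $A$. Let $S$ be the set of these terms, so $\abs S\le k\kappa^2\ell^D$. The $p$-th coefficient of $g$ is
\[
\frac{\ii^p}{p!}\sum_{r=0}^p(-1)^{p-r}\binom pr\Tr{H_S^r\,A\,H_S^{p-r}\,\Op}.
\]
Sites on which neither $A$ nor $H_S$ acts contribute a factor $1$. Theorem~\ref{thm:moment} computes the remaining traces.
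\end{proof}

\appendix

\section{Region Transformation}\label{sec:region}

We use the following consequence of~\cite[Lemma 2.2.3]{Bar16}. For every $\delta>0$ there are $\rho'>1$ and a polynomial $\psi$ such that $\psi(0)=0$, $\psi(1)=1$, and $\psi$ maps the disc $\abs w<\rho'$ into the $\delta$-neighborhood of $[0,1]$.

\begin{proof}[Proof of Lemma~\ref{lm:region}]
Join $0$ to $\beta$ by a continuous path in $\Omega$. Approximate it uniformly by a polynomial, and add a small affine correction to restore the endpoints. This gives a polynomial $\pi$ with $\pi(0)=0$, $\pi(1)=\beta$ and $\pi([0,1])\subset\Omega$. By compactness, $\pi$ maps some $\delta$-neighborhood of $[0,1]$ into $\Omega$.

Take $\psi$ and $\rho'$ as above, and fix $1<\rho<\rho'$. Then $\pi\circ\psi$ sends $0$ to $0$ and $1$ to $\beta$, and maps the closed disc $\abs w\le\rho$ onto a compact subset of $\Omega$. The last property survives small changes of the coefficients. Since $\beta\in\mathbb Q(\ii)$, we can move the coefficients into $\mathbb Q(\ii)$ while keeping the constant term $0$ and their sum $\beta$. The result is the required polynomial $\varphi$.
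\end{proof}

\end{document}
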